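\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pd}[2]{\ensuremath{\Pi(#1,{<}#2)}}

\title{Partial Products of Infinite Cyclic Groups\\
without Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \pd\kappa\alpha\ be the subgroup of $\Z^\kappa$ whose elements have
supports of size less than $\alpha$. Blass and Shelah determined which of
these groups embed in which others. We give a short, self-contained proof
of their theorem. It uses no ultrafilters, and it needs no separate
treatment of singular or measurable cardinals.
\end{abstract}

\section{Introduction}\label{intro}

Given a set $I$, write $\Z^I$ for the additive group of all functions
$x:I\to\Z$, and put $\supp(x)=\{\xi\in I:x(\xi)\neq0\}$. For
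$A\subseteq I$, let $1_A$ be the characteristic function of $A$, and
identify $\Z^A$ with the subgroup of functions vanishing outside $A$. The
unit vector $1_{\{\xi\}}$ is denoted by $e_\xi$. Infinite cardinals
$\kappa$ and $\alpha\leq\kappa^+$ determine a \emph{partial product}
\[
\pd\kappa\alpha=\{x\in\Z^\kappa:|\supp(x)|<\alpha\}.
\]
These groups range from the free abelian group \pd\kappa\omega\ of rank
$\kappa$ up to $\Z^\kappa$ itself.

Our aim is a simple proof of the following theorem from \cite{BS}. As
usual, $\lambda^{<\beta}$ is the supremum of $\lambda^\gamma$ over all
cardinals $\gamma<\beta$.

\begin{thm}[Blass and Shelah]\label{main}
Let $\kappa,\lambda,\alpha,\beta$ be infinite cardinals with
$\alpha\leq\kappa^+$ and $\beta\leq\lambda^+$. An embedding
$\pd\kappa\alpha\to\pd\lambda\beta$ exists exactly when at least one of
the following conditions holds.
\begin{enumerate}
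\item $\kappa\leq\lambda$ and $\alpha\leq\beta$.
\item $\kappa\leq\lambda^{<\beta}$ and $\alpha=\omega$.
\end{enumerate}
\end{thm}

Blass and Irwin \cite{BI} had obtained this, by means of the
$\Delta$-system lemma, for regular uncountable $\alpha$ and $\beta$ below
every measurable cardinal. The general proof in \cite{BS} starts from
Balcerzyk's representation \cite{Bal} of homomorphisms $\Z^I\to\Z$ in
terms of countably complete ultrafilters. It then uses two selection
theorems, for finite sets and for ultrafilters, and ends with three cases
that depend on the cofinality of $\beta$ and the size of a selected set.

We dispense with the representation, the theorem on finite sets, and the
division into cases. All we need to know about a homomorphism
$h:\Z^I\to\Z$ is a numerical bound. Define the \emph{variation} of $h$ on
$A\subseteq I$ to be
\[
\|h\|_A=\sup\bigl\{|h(x)|:x\in\Z^A\text{ has all its values in }
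\{-1,0,1\}\bigr\},
\]
and abbreviate $\|h\|_I$ to $\|h\|$. The argument rests on two facts.

\begin{thm}\label{finite}
Every homomorphism $h:\Z^I\to\Z$ satisfies $\|h\|<\infty$.
\end{thm}

\begin{thm}\label{diag}
Let $I$ be infinite, and for each $\xi\in I$ let $h_\xi:\Z^I\to\Z$ be a
homomorphism with $h_\xi(e_\xi)\neq0$. Then there are $x\in\Z^I$ and
$X\subseteq I$ such that $|X|=|I|$ and $h_\xi(x)\neq0$ for all $\xi\in X$.
\end{thm}

Section~\ref{var} contains the proofs of these facts, and
Section~\ref{ab} derives Theorem~\ref{main} from them.

\section{Variation}\label{var}

Several ingredients of this section are borrowed. Theorem~\ref{finite} is
a consequence of Balcerzyk's theorem. Our direct proof combines a standard
splitting argument from measure theory with a proof of Specker's theorem
\cite{Sp} that $\Z$ is slender, in the style of Dudley \cite{Du}. The
partition-and-selector step in Lemma~\ref{good} is the one used for
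ultrafilters in \cite[Theorem~3]{BS}. It occurs earlier in Kupka's proof
\cite{Ku} of Rosenthal's lemma \cite{Ro}, of which Lemma~\ref{good} is an
integer-valued version. Vectors taking rapidly growing values on countably
many blocks appear in Case~2 of \cite{BS}. The simplification here comes
from sorting the homomorphisms by their variation, after which one
explicit vector works for every cardinal.

We use two elementary properties of the variation:
\begin{align}
\|h\|_{A\cup B}&=\|h\|_A+\|h\|_B
  &&\text{if }A\cap B=\varnothing,\label{add}\\
|h(x)|&\leq m\|h\|
  &&\text{if }|x(\xi)|\leq m\text{ for all }\xi,\label{bound}
\end{align}
where $m$ is a positive integer. For \eqref{add}, note that a vector in
$\Z^{A\cup B}$ is the sum of its parts on $A$ and on $B$, and that the
sign of either part can be reversed independently. For \eqref{bound},
write $x$ as a sum of $m$ vectors with values in $\{-1,0,1\}$.

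All infinite sums below have terms with disjoint supports and are formed
coordinatewise. Homomorphisms are distributed only over finite sums.

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $\|h\|_A=\infty$. A vector with values in $\{-1,0,1\}$ is a
difference of two characteristic functions, so $|h(1_C)|$ is unbounded as
$C$ ranges over the subsets of $A$. Choose $C\subseteq A$ with
$|h(1_C)|>|h(1_A)|$. Then $h(1_C)$ and $h(1_{A\setminus C})$ are both
nonzero. By \eqref{add}, the variation of $h$ is infinite on one of $C$
and $A\setminus C$. Set the other one aside, and repeat the argument
inside the part of infinite variation.

If $\|h\|=\infty$, this process, started at $A=I$, sets aside pairwise
disjoint sets $D_0,D_1,\dots$ with $a_n=h(1_{D_n})\neq0$. Put
$k_n=|a_n|+2$ and
\[
y_n=1_{D_n}+k_n1_{D_{n+1}}+k_nk_{n+1}1_{D_{n+2}}+\cdots.
\]
Since $y_n=1_{D_n}+k_ny_{n+1}$, the integers $t_n=h(y_n)$ satisfy
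$t_n=a_n+k_nt_{n+1}$. If $t_{n+1}=0$, then $|t_n|=|a_n|>0$. If
$t_{n+1}\neq0$, then
\[
|t_n|\geq k_n|t_{n+1}|-|a_n|\geq2|t_{n+1}|.
\]
In either event $|t_n|>|t_{n+1}|$. We have obtained an infinite decreasing
sequence of natural numbers, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diag}]
Call a set $Y\subseteq I$ \emph{good} if $h_\xi(1_Y)\neq0$ for every
$\xi\in Y$. The empty set and all singletons are good. A bound on the
variations gives large good sets.

\begin{la}\label{good}
Let $n\in\omega$, and let $B\subseteq I$ be an infinite set with
$\|h_\xi\|_B\leq n$ for all $\xi\in B$. Then $B$ has a good subset of
cardinality $|B|$.
\end{la}

\begin{proof}
We use induction on $n$, for all $B$ at once. For $n=0$ the hypothesis is
impossible, because $h_\xi(e_\xi)\neq0$. Let $n>0$, and split $B$ into
$|B|$ disjoint pieces $A_i$, each of size $|B|$. We are done if some piece
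is good. Otherwise, choose in each $A_i$ a point $\xi_i$ with
$h_{\xi_i}(1_{A_i})=0$, and let $B'$ be the set of chosen points. Then
$|B'|=|B|$ and
\[
h_{\xi_i}(1_{A_i\setminus\{\xi_i\}})=-h_{\xi_i}(e_{\xi_i})\neq0.
\]
As $A_i\setminus\{\xi_i\}\subseteq B\setminus B'$, we have
$\|h_{\xi_i}\|_{B\setminus B'}\geq1$. By \eqref{add},
$\|h_{\xi_i}\|_{B'}\leq n-1$ for every $i$. The induction hypothesis now
gives a good subset of $B'$ of size $|B|$.
\end{proof}

By Theorem~\ref{finite}, the sets
\[
B_n=\{\xi\in I:\|h_\xi\|=n\}\qquad(n=1,2,\dots)
\]
partition $I$. Choose a good subset $X_n$ of each $B_n$. If $B_n$ is
infinite, use the lemma to arrange $|X_n|=|B_n|$. If $B_n$ is finite, take
a singleton, or the empty set when $B_n$ is empty. Let $X=\bigcup_nX_n$.
Either some $B_n$ is infinite or infinitely many are nonempty, so $X$ is
infinite. Hence $|B_n|\leq|X|$ for all $n$, and therefore $|X|=|I|$.

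We claim that the vector
\[
x=\sum_{n\geq1}(n+1)!\,1_{X_n}
\]
is as required. Fix $n$ and $\xi\in X_n$. Separating the terms before and
after the $n$th, we can write
\[
x=u+(n+1)!\,\bigl(1_{X_n}+(n+2)v\bigr),
\]
where $u,v\in\Z^I$ and all values of $u$ lie between $0$ and $n!$. Thus
\[
h_\xi(x)=h_\xi(u)+(n+1)!\,q,
\qquad\text{where }q=h_\xi(1_{X_n})+(n+2)h_\xi(v).
\]
Since $X_n$ is good and $\|h_\xi\|=n$, we have
$0<|h_\xi(1_{X_n})|\leq n$. So the integer $q$ is not divisible by $n+2$,
and in particular $q\neq0$. On the other hand, \eqref{bound} gives
$|h_\xi(u)|\leq n\cdot n!<(n+1)!$. It follows that $h_\xi(x)\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{ab}

The sufficiency of the two conditions, and the routine reductions in the
converse, are handled as in \cite{BS}. Both directions use the equation
\begin{equation}\label{size}
|\pd\lambda\beta|=\lambda^{<\beta}.
\end{equation}
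To check it, consider a cardinal $\gamma$ with $0<\gamma<\beta$, so that
$\gamma\leq\lambda$. There are $\lambda^\gamma$ subsets of $\lambda$ of
size $\gamma$, and each is the support of at least one and at most
$\aleph_0^\gamma\leq\lambda^\gamma$ vectors. Summing over the at most
$\lambda$ values of $\gamma$ yields \eqref{size}.

Under condition~1, \pd\kappa\alpha\ is already a subgroup of
\pd\lambda\beta, by our identification of $\Z^\kappa$ with a subgroup of
$\Z^\lambda$. Under condition~2, extend the unit vectors to a maximal
linearly independent subset $S$ of \pd\lambda\beta. This group embeds in
the rational vector space with the infinite basis $S$, so \eqref{size}
gives $|S|=\lambda^{<\beta}\geq\kappa$. Any $\kappa$ members of $S$
generate a free abelian group of rank $\kappa$, that is, a copy of
\pd\kappa\omega.

Conversely, let $j:\pd\kappa\alpha\to\pd\lambda\beta$ be an embedding.
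Then $\kappa\leq\lambda^{<\beta}$ by \eqref{size}, which is condition~2
when $\alpha=\omega$. It remains to prove condition~1 when
$\alpha>\omega$.

For $\nu<\lambda$, let $j_\nu(x)$ be the $\nu$th coordinate of $j(x)$. No
$j(e_\xi)$ is zero, so we can choose a function $f:\kappa\to\lambda$ with
\[
j_{f(\xi)}(e_\xi)\neq0\qquad\text{for all }\xi<\kappa.
\]
This function is finite-to-one. Indeed, suppose it took a constant value
$\nu$ on a countably infinite set $A$. Because $\alpha>\omega$, the domain
of $j_\nu$ includes $\Z^A$. The restriction of $j_\nu$ to $\Z^A$ would
have variation at least $1$ on each singleton, and hence infinite
variation by \eqref{add}, contradicting Theorem~\ref{finite}.
Consequently,
\begin{equation}\label{image}
|f[X]|=|X|\qquad\text{for every infinite }X\subseteq\kappa.
\end{equation}
Taking $X=\kappa$, we get $\kappa\leq\lambda$.

Finally, suppose that $\beta<\alpha$. Then $\beta\leq\kappa$ and
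$\Z^\beta\subseteq\pd\kappa\alpha$. Apply Theorem~\ref{diag} with
$I=\beta$ and with $h_\xi$ the restriction of $j_{f(\xi)}$ to $\Z^\beta$.
It provides $x\in\Z^\beta$ and a set $X\subseteq\beta$ of size $\beta$
such that $f[X]\subseteq\supp(j(x))$. By \eqref{image}, the support of
$j(x)$ has at least $\beta$ elements, although $j(x)\in\pd\lambda\beta$.
This contradiction shows that $\alpha\leq\beta$, so condition~1 holds.
\qed

\end{document}
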